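\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ws}{ws}
\DeclareMathOperator{\ZP}{ZP}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Base change for Zilber-Pink]{A Short Proof of Base Change for the Zilber-Pink Conjecture in Distinguished Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barroero and Dill that Zilber-Pink statements in a very distinguished category pass to arbitrary extensions of algebraically closed fields, with no loss in dimension or defect. We start from the axioms, and our only tool is the Fiber Dimension Theorem. The defect condition takes a few lines, and there is no induction on the transcendence degree.

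As a consequence, the weak finiteness axiom is needed only over the ground field and only for the given ambient variety.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article grew out of a reading of \cite{BD}, where Barroero and Dill set up an axiomatic theory of unlikely intersections. Its purpose is to simplify the proof of their main result, Theorem 10.7 in \cite{BD}, together with everything that this proof rests on. Throughout, $K \subset L$ are algebraically closed fields of characteristic $0$. Varieties are irreducible, subvarieties and points are closed, and fibers and intersections carry the reduced structure.

The conjectures of Zilber \cite{Zilber} and Pink \cite{Pink} concern complex varieties, whereas the arithmetic methods used to attack them work over $\bar{\mathbb{Q}}$. Bombieri, Masser and Zannier \cite{BMZ} bridged this gap for tori, and Barroero and Dill \cite{BD22} did so for abelian varieties. The latter work uses optimal subvarieties and the defect condition, both due to Habegger and Pila \cite{HP}. In \cite{BD}, the defect condition is proved in every distinguished category, and the reduction is then obtained in the following form. Here $\ZP(X,m,d)$ says that a subvariety of $X$ of dimension at most $m$ has only finitely many optimal subvarieties of defect at most $d$. All definitions are recalled below.

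\begin{thm}[Barroero-Dill]\label{thm:bd}
Let $m,d \geq 0$ be integers, let $\mathcal{S}$ be a class of objects of a very distinguished category over $K$, and let $X \in \mathcal{S}$. Assume that, over every algebraically closed extension of $K$ of finite transcendence degree, every member of $\mathcal{S}$ satisfies \textup{(A5)} with targets in $\mathcal{S}$.
\begin{enumerate}
\item If $\ZP(Z,m,d)$ is true for every $Z \in \mathcal{S}$, then so is $\ZP(X_L,m,d)$.
\item If $\ZP(Z,m-1,d)$ and $\ZP(Z,m,d-1)$ are true for every $Z \in \mathcal{S}$, then each subvariety of $X_L$ of dimension at most $m$ that is not defined over $K$ has only finitely many optimal subvarieties of defect at most $d$.
\end{enumerate}
\end{thm}

Related reductions were later found by Klingler and Tayou \cite{KT} for mixed Shimura varieties and variations of Hodge structures, and by Aslanyan, Dill, Eterovi\'c and Fowler \cite{ADEF} for Pink's formulation in pure Shimura varieties. The argument in \cite{ADEF} is the shortest of this kind that we know. Both papers use the structure of their particular setting and quote the defect condition or a Hodge-theoretic substitute for it. Like \cite{BD}, they lower the transcendence degree one step at a time. Pila and Scanlon (Section 4 of \cite{PS}) instead appeal to a theorem of Chatzidakis, Ghioca, Masser and Maurin \cite{CGMM}, but they need the conjecture over the ground field for varieties of larger dimension. A proof of the conjecture itself for mixed Shimura varieties has just been announced \cite{OpenAI}; it plays no role here.

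Our proof keeps the outline of \cite{BD}: replace a subvariety by its closure over $K$, then use (A5) to contract the relevant intersections to points. It is shorter for three reasons.

First, the dimension of a weakly special closure can be expressed through dimensions of special closures (Lemma \ref{lem:ws}). The defect condition then amounts to one inclusion between two fibers. This replaces the long proof of Theorem 7.2 in \cite{BD}.

Second, we prove non-density statements and convert them into finiteness only at the end. Thus we never have to show that an image or a pre-image of an optimal subvariety is optimal, and we need neither Lemma 8.3 in \cite{BD} nor generic smoothness.

Third, taking closures over $K$ raises dimensions, but outside of a proper closed subset it does not raise codimensions (Lemma \ref{lem:excess}). A bound on the codimension is all that the contraction step requires (Proposition \ref{prop:codim}). We can therefore go from $L$ to $K$ in a single step, as in \cite{PS}, and still keep the bound $m$. Since no intermediate fields occur, the resulting Theorem \ref{thm:main} has weaker hypotheses than Theorem \ref{thm:bd}.

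The plan is the following. Section \ref{sec:dc} lists the axioms. In Sections \ref{sec:special} and \ref{sec:defect}, we establish the facts we need about (weakly) special subvarieties and the defect condition. Section \ref{sec:finiteness} contains the contraction step and Section \ref{sec:ext} the change of fields. No result of \cite{BD} is assumed. We do not revisit the verification of the axioms for particular categories, which enters the applications of Theorem \ref{thm:bd} but not its proof. For the first of these applications, Theorem 1.1 in \cite{BD}, that verification can be avoided, as we show in Section \ref{sec:a2}. Let $\mathcal{A}_2$ be the moduli space of principally polarized abelian surfaces over $\bar{\mathbb{Q}}$.

\begin{thm}[Barroero-Dill]\label{thm:a2}
Suppose that a curve $C \subset (\mathcal{A}_2)_L$ is not defined over $\bar{\mathbb{Q}}$ and lies in no proper special subvariety. Then $C$ meets the union of the special subvarieties of dimension at most $1$ in a finite set.
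\end{thm}

\section{Distinguished categories}\label{sec:dc}

Following \cite{BD}, a \emph{distinguished category} over $K$ is a category $\mathfrak{C}$ with a functor to varieties over $K$, subject to the four axioms below. Its objects and morphisms are called \emph{distinguished}, and the functor is suppressed from the notation. Geometric properties always refer to the underlying varieties.

\begin{enumerate}[label=(A\arabic*)]
\item Any two objects $X,Y$ have a product $X \times Y$ in $\mathfrak{C}$, and the functor preserves it.
\item Given distinguished morphisms $X \to Z$ and $Y \to Z$, the subset $X \times_Z Y$ of $X \times Y$ is a finite union of images of distinguished morphisms to $X \times Y$.
\item There is a final object, with underlying variety $\Spec K$.
\item Every distinguished morphism $\phi$ has closed image and satisfies $\phi \circ \phi_1 = \phi_3 \circ \phi_2$ for some distinguished morphisms $\phi_1,\phi_2,\phi_3$, where $\phi_1$ is finite and surjective, $\phi_2$ is surjective with irreducible fibers of constant dimension, and $\phi_3$ has finite fibers.
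\end{enumerate}

We fix such a category until the end of Section \ref{sec:ext}. In the situation of (A4), each fiber of $\phi$ is a finite union
\begin{equation}\label{eq:fiber}
\phi^{-1}(y) = \bigcup_{u \in \phi_3^{-1}(y)} \phi_1(\phi_2^{-1}(u)).
\end{equation}
In particular, the non-empty fibers of $\phi$ all have the same dimension.

We will use the following standard result, for which see Corollary 14.116 and Remark 14.117 in \cite{GW}.

\begin{thm}[Fiber Dimension Theorem]
For a dominant morphism of varieties $A \to B$, each component of each non-empty fiber has dimension at least $\dim A - \dim B$. Over some dense open subset of $B$, all fibers have exactly this dimension.
\end{thm}

Applying it to irreducible components gives the usual consequence: if $A \to B$ is a surjective morphism of non-empty, possibly reducible algebraic sets and all fibers have dimension $r$, then $\dim A = \dim B + r$.

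\section{Special and weakly special closures}\label{sec:special}

\begin{defn}
Let $X$ be a distinguished variety. Its \emph{special} subvarieties are the images of the distinguished morphisms to $X$. A \emph{slice} in $X$ is a set $\phi(\psi^{-1}(z))$, where $\phi: Y \to X$ and $\psi: Y \to Z$ are distinguished and $z \in Z(K)$. The irreducible components of slices are called \emph{weakly special}.
\end{defn}

The special subvarieties of $X \times Z$ are exactly the sets $S = (\phi,\psi)(Y)$, and
\[ \phi(\psi^{-1}(z)) = S_z := \{x \in X;\ (x,z) \in S\}. \]
So slices are closed. We write $p$ and $q$ for the projections from $X \times Z$ to $X$ and to $Z$.

The first lemma corresponds to Lemma 7.4 and parts of Lemmas 6.7 and 6.8 in \cite{BD}.

\begin{lem}\label{lem:special}
Let $\phi: X \to Y$ be distinguished and let $S \subset X$ and $T \subset Y$ be special.
\begin{enumerate}
\item The image $\phi(S)$ is special, and $S \cap \phi^{-1}(T)$ is a finite union of special subvarieties.
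\item The non-empty fibers of $\phi|_S$ have pure dimension $\dim S - \dim \phi(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ and $T$ be the images of distinguished morphisms $\alpha: A \to X$ and $\beta: B \to Y$. Then $\phi(S)$ is the image of $\phi \circ \alpha$, and $S \cap \phi^{-1}(T)$ is the image of $A \times_Y B$ under $A \times B \to A \to X$. Thus (1) follows from (A2).

Let $F$ be a non-empty fiber of $\phi|_S$. By \eqref{eq:fiber}, all non-empty fibers of $\alpha$ and of $\phi \circ \alpha$ have the generic dimension. Hence $\alpha^{-1}(F)$ has dimension $\dim A - \dim \phi(S)$, and it maps onto $F$ with fibers of dimension $\dim A - \dim S$. Subtracting, we get $\dim F = \dim S - \dim \phi(S)$. No component of $F$ has smaller dimension, by the Fiber Dimension Theorem.
\end{proof}

By (1), applied to the identity, each subvariety $V \subset X$ lies in a smallest special subvariety $\langle V \rangle$. We put
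\[ s(V) = \dim \langle V \rangle, \]
and abbreviate $s(\{z\})$ to $s(z)$ and $s(\overline{\phi(V)})$ to $s(\phi(V))$.

\begin{lem}\label{lem:mono}
Let $\phi: X \to Y$ be distinguished and let $W \subset V \subset X$ be subvarieties. The non-empty fibers of $\phi|_{\langle V \rangle}$ have pure dimension $s(V) - s(\phi(V))$, and
\begin{equation}\label{eq:mono}
0 \leq s(W) - s(\phi(W)) \leq s(V) - s(\phi(V)).
\end{equation}
\end{lem}

\begin{proof}
Put $T = \langle \overline{\phi(V)} \rangle$. By Lemma \ref{lem:special}(1), we have both $T \subset \phi(\langle V \rangle)$ and $\langle V \rangle \subset \phi^{-1}(T)$. So $\phi(\langle V \rangle) = T$, and Lemma \ref{lem:special}(2) gives the first claim. For the second, fix a point of $W$. The fiber of $\phi|_{\langle W \rangle}$ through it is contained in the fiber of $\phi|_{\langle V \rangle}$ through it.
\end{proof}

The next lemma lets us handle weakly special subvarieties by means of $s$ alone. The device of adjoining a point as an extra coordinate also appears in \cite{BD26} (see Example 4.2 in \cite{DO}). The difference in \eqref{eq:ws} is a relative dimension of the kind familiar from model theory.

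\begin{lem}\label{lem:ws}
Each subvariety $W$ of a distinguished variety $X$ lies in a smallest weakly special subvariety $\langle W \rangle_{\ws}$. Its dimension $w(W)$ is given by
\begin{equation}\label{eq:ws}
w(W) = \min_{z}\, \bigl( s(W \times \{z\}) - s(z) \bigr),
\end{equation}
where $z$ runs through the points of all distinguished varieties.
\end{lem}

\begin{proof}
By \eqref{eq:fiber} for $\psi$, a slice $\phi(\psi^{-1}(z))$ is a finite union of the irreducible slices $(\phi \circ \psi_1)(\psi_2^{-1}(u))$. The weakly special subvarieties are therefore exactly the irreducible slices. One of them is $X$, which is a slice of $X \times X$.

If $S \subset X \times Z_1$ and $T \subset X \times Z_2$ are special, their pre-images in $X \times (Z_1 \times Z_2)$ intersect in a finite union of special subvarieties, by two applications of Lemma \ref{lem:special}(1). Slicing at $(z_1,z_2)$ shows that $S_{z_1} \cap T_{z_2}$ is a finite union of slices. Hence a weakly special subvariety of least dimension containing $W$ is the smallest one.

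Given $z$, put $S = \langle W \times \{z\} \rangle$. The slice $S_z$ contains $W$ and has dimension $s(W \times \{z\}) - s(z)$ by Lemma \ref{lem:mono} for $q$. This proves ``$\leq$'' in \eqref{eq:ws}. Now choose $z$ and a special $T$ with $\langle W \rangle_{\ws} = T_z$. Then $S \subset T$, so $S_z \subset T_z$, which proves ``$\geq$''.
\end{proof}

\section{Defect condition and optimality}\label{sec:defect}

\begin{defn}
Let $W \subset V$ be subvarieties of a distinguished variety $X$. The \emph{defect} and the \emph{weak defect} of $W$ are $\delta(W) = s(W) - \dim W$ and $\delta_{\ws}(W) = w(W) - \dim W$. We call $W$ \emph{optimal} for $V$ if all subvarieties $U$ with $W \subsetneq U \subset V$ have larger defect than $W$, and \emph{weakly optimal} for $V$ if they all have larger weak defect.
\end{defn}

The following statement is Theorem 7.2 and Proposition 8.2 in \cite{BD}. For special cases, see \cite{HP}, \cite{DR}, and \cite{Cassani}.

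\begin{prop}[Defect Condition]\label{prop:defect}
Subvarieties $W \subset U$ of a distinguished variety satisfy
\[ \delta_{\ws}(U) - \delta_{\ws}(W) \geq \delta(U) - \delta(W). \]
In particular, optimal subvarieties are weakly optimal.
\end{prop}

\begin{proof}
Let $z$ realize the minimum in \eqref{eq:ws} for $U$. By \eqref{eq:ws} for $W$ and \eqref{eq:mono} for $p$,
\[ w(U) - w(W) \geq s(U \times \{z\}) - s(W \times \{z\}) \geq s(U) - s(W). \]
Subtract $\dim U - \dim W$ from both sides.
\end{proof}

\begin{defn}
Let $m,d \in \mathbb{Z}$. We write $\ZP(X,m,d)$ for the assertion that each subvariety $V \subset X$ with $\dim V \leq m$ has only finitely many optimal subvarieties of defect at most $d$. A subvariety $W \subset V$ is \emph{$d$-atypical} in $V$ if $\delta(W) \leq d$ and $\delta(W) < \delta(V)$. The union of all such $W$ is denoted by $V^{(d)}$.
\end{defn}

The assertion $\ZP(X,m,d)$ becomes weaker as $m$ or $d$ decreases, and it is vacuous if one of them is negative. Its relation to non-density is well known (cf. \cite{HP}).

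\begin{lem}\label{lem:dense}
Let $V \subset X$ be a subvariety.
\begin{enumerate}
\item The maximal $d$-atypical subvarieties of $V$ are optimal for $V$.
\item If $\dim V \leq m$ and $\ZP(X,m,d)$ holds, then $V^{(d)}$ is not dense in $V$.
\item If $\dim V \leq m$, $\ZP(X,m-1,d)$ holds, and $V^{(d)}$ is not dense in $V$, then $V$ has only finitely many optimal subvarieties of defect at most $d$.
\end{enumerate}
\end{lem}

\begin{proof}
If $W$ is $d$-atypical and $W \subset U \subset V$ with $\delta(U) \leq \delta(W)$, then $U$ is $d$-atypical. This gives (1). In (2), it follows that $V^{(d)}$ is a finite union of proper subvarieties. For (3), an optimal $W \neq V$ of defect at most $d$ is $d$-atypical. So it lies in a component of the closure of $V^{(d)}$, and it is optimal for that component. There are finitely many components, each of dimension at most $m-1$.
\end{proof}

\section{Weak finiteness and subvarieties of bounded codimension}\label{sec:finiteness}

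We state the fifth axiom of \cite{BD} for one variety at a time.

\begin{defn}
Let $\mathcal{S}$ be a class of distinguished varieties. A distinguished variety $X$ \emph{satisfies \textup{(A5)} with targets in $\mathcal{S}$} if each subvariety $V \subset X$ admits finitely many pairs of distinguished morphisms $\phi: Y \to X$, $\psi: Y \to Z$, where $\phi$ has finite fibers and $Z \in \mathcal{S}$, with the following property: whenever $W$ is weakly optimal for $V$, the variety $\langle W \rangle_{\ws}$ is a component of $\phi(\psi^{-1}(z))$ for one of these pairs and some $z \in Z(K)$.
\end{defn}

The category is \emph{very distinguished} if, after base change to any algebraically closed extension of $K$ of finite transcendence degree, all objects satisfy (A5) with unrestricted targets. This notion is only needed to state Theorem \ref{thm:bd}.

The next proposition is a variant of the reduction to points in \cite{HP}, \cite{DR}, and Section 11 of \cite{BD}. Similar non-density arguments occur in \cite{KT} and \cite{ADEF}. What matters for us is that $m$ bounds a codimension, while the dimension of $V$ is arbitrary.

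\begin{prop}\label{prop:codim}
Suppose that $X$ satisfies \textup{(A5)} with targets in $\mathcal{S}$ and that $\ZP(Z,m,d)$ holds for every $Z \in \mathcal{S}$. Let $V \subset X$ be any subvariety. Then the $d$-atypical subvarieties $W$ of $V$ with $\dim V - \dim W \leq m$ all lie in one proper closed subset of $V$.
\end{prop}

\begin{proof}
We may restrict to those $W$ that are maximal $d$-atypical. They are weakly optimal by Lemma \ref{lem:dense}(1) and Proposition \ref{prop:defect}. By (A5), $\langle W \rangle_{\ws}$ is a component of a slice $S_z$, where $S = (\phi,\psi)(Y) \subset X \times Z$ comes from a finite list, $Z \in \mathcal{S}$, and $p|_S$ has finite fibers. Choose a component $A$ of $S \cap (V \times Z)$ such that
\begin{equation}\label{eq:chain}
W \times \{z\} \subset A \subset S.
\end{equation}
There are finitely many possibilities for $(S,A)$, so it suffices to treat the $W$ that belong to one of them. They all lie in $p(A)$, so we may assume that $p(A)$ is dense in $V$. Then $\dim A = \dim V$.

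Put $B = \overline{q(A)}$. Choose a closed set $E \subsetneq B$ outside of which the fibers of $A \to B$ have dimension $\dim V - \dim B$. If $\dim B \leq m$, we also arrange that $B^{(d)} \subset E$, using Lemma \ref{lem:dense}(2). We claim that $z \in E$ for every $W$. This will finish the proof, since $W$ then lies in the closure of $p(A \cap q^{-1}(E))$, whose dimension is less than $\dim A = \dim V$.

Suppose that $z \notin E$. The fiber of $A$ over $z$ contains $W \times \{z\}$, so
\begin{equation}\label{eq:dimB}
\dim B \leq \dim V - \dim W \leq m.
\end{equation}
We apply \eqref{eq:mono} to the chain \eqref{eq:chain}, first with $p$ and then with $q$. As $\dim S = \dim p(S)$, the first application gives $s(W \times \{z\}) = s(W)$ and $s(A) = s(V)$. The second, preceded by \eqref{eq:ws} and followed by Lemma \ref{lem:special}(2), then gives
\[ w(W) \leq s(W) - s(z) \leq s(V) - s(B) \leq \dim S - \dim q(S) = w(W). \]
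So equality holds throughout. Hence $\delta(\{z\}) = s(W) - w(W) \leq \delta(W) \leq d$ and, by \eqref{eq:dimB},
\[ \delta(B) - \delta(\{z\}) = s(V) - s(W) - \dim B \geq \delta(V) - \delta(W) > 0. \]
Thus $z \in B^{(d)}$. As $\dim B \leq m$, this contradicts $z \notin E$.
\end{proof}

\section{Zilber-Pink and base change}\label{sec:ext}

Let $X$ be any variety over $K$. For a subvariety $W \subset X_L$, let $W'$ be the smallest closed subset of $X$ whose base change $W'_L$ contains $W$. It is the closure of the image of $W$ under the morphism of schemes $X_L \to X$, so it is irreducible. We put
\[ e(W) = \dim W' - \dim W \geq 0. \]
As $W'_L$ is irreducible, $e(W) = 0$ if and only if $W = W'_L$, that is, if and only if $W$ is defined over $K$.

The following lemma is a form of the non-density theorem of \cite{CGMM}. We prove it by spreading out and computing a dimension in two ways.

\begin{lem}\label{lem:excess}
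For each subvariety $V \subset X_L$, there is a closed set $E \subsetneq V'$ such that $e(W) \geq e(V)$ for all subvarieties $W \subset V$ with $W' \not\subset E$.
\end{lem}

\begin{proof}
Choose a finitely generated $K$-algebra $R \subset L$ such that $V$ is defined over the fraction field $F$ of $R$, and put $T = \Spec R$. For a subvariety $W \subset V$, let $\mathcal{W}$ be the closure of its image under $X_L \to X_F \to X \times T$. This is a subvariety that dominates both $W'$ and $T$. Its generic fiber over $T$ is the smallest closed subset of $X_F$ whose base change contains $W$. Therefore
\[ \dim \mathcal{W} \geq \dim W + \dim T, \]
and equality holds for the variety $\mathcal{V}$ obtained from $W = V$.

It follows that the fibers of $\mathcal{V} \to V'$ have dimension $\dim T - e(V)$ outside of some closed set $E \subsetneq V'$. If $W' \not\subset E$, then $\mathcal{W} \to W'$ has a non-empty fiber over a point outside of $E$. Since $\mathcal{W} \subset \mathcal{V}$, the Fiber Dimension Theorem yields
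\[ \dim T - e(W) \leq \dim \mathcal{W} - \dim W' \leq \dim T - e(V). \qedhere \]
\end{proof}

Now let $X$ be distinguished. The special subvarieties of $X_L$ are the images of the base changes of distinguished morphisms, that is, the $S_L$ with $S \subset X$ special. Since $W \subset S_L$ if and only if $W' \subset S$, the smallest one containing $W$ is $\langle W' \rangle_L$. Defect, optimality, atypicality, and $\ZP$ are defined in $X_L$ as before, Lemma \ref{lem:dense} holds there with the same proof, and
\begin{equation}\label{eq:defect}
\delta(W') = \delta(W) - e(W).
\end{equation}

We come to the main theorem.

\begin{thm}\label{thm:main}
Let $m,d \in \mathbb{Z}$, and let $X$ be an object of a distinguished category over $K$ that satisfies \textup{(A5)} with targets in a class $\mathcal{S}$.
\begin{enumerate}
\item If $\ZP(Z,m,d)$ is true for every $Z \in \mathcal{S}$, then so is $\ZP(X_L,m,d)$.
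\item Let $V \subset X_L$ be a subvariety with $\dim V \leq m$. If $\ZP(Z,m-1,d)$ and $\ZP(Z,m,d-e(V))$ are true for every $Z \in \mathcal{S}$, then $V$ has only finitely many optimal subvarieties of defect at most $d$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $V \subset X_L$ have dimension at most $m$ and put $e = e(V)$. In both parts, $\ZP(Z,m,d-e)$ holds for every $Z \in \mathcal{S}$. We first deduce from this that $V^{(d)}$ is not dense in $V$.

Take $E$ from Lemma \ref{lem:excess}, and let $W$ be $d$-atypical in $V$ with $W' \not\subset E$. Then $e(W) \geq e$, so
\[ \dim V' - \dim W' \leq \dim V - \dim W \leq m. \]
By \eqref{eq:defect}, we also have $\delta(W') \leq \delta(W) - e$ and $\delta(V') = \delta(V) - e$. Thus $W'$ is $(d-e)$-atypical in $V'$. By Proposition \ref{prop:codim}, all these $W'$ lie in one closed set $D \subsetneq V'$. Hence $V^{(d)} \subset (D \cup E)_L$, and this closed set does not contain $V$, by the minimality of $V'$.

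Part (1) now follows from Lemma \ref{lem:dense}(3) by induction on $m$, the case $m < 0$ being vacuous. In part (2), we obtain $\ZP(X_L,m-1,d)$ from (1) and apply Lemma \ref{lem:dense}(3) once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bd}]
The assumption on $\mathcal{S}$, used only for the trivial extension of $K$ and for the member $X$, is the assumption of Theorem \ref{thm:main}. This gives (1). If $V$ is not defined over $K$, then $e(V) \geq 1$, so $\ZP(Z,m,d-1)$ implies $\ZP(Z,m,d-e(V))$. This gives (2).
\end{proof}

\begin{rmk}
The proof of Proposition \ref{prop:codim} uses $\ZP(Z,m,d)$ only to know that the $d$-atypical \emph{points} of a subvariety $B \subset Z$ with $\dim B \leq m$ are not dense in $B$. This is Pink's formulation, Conjecture 12.2 in \cite{BD}. For $L = K$, the argument above therefore also shows that Pink's formulation implies Zilber's under (A5), which is the main content of Theorem 12.4 in \cite{BD}.
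\end{rmk}

\begin{rmk}
One cannot omit (A5) altogether. In the category of vector groups, the special subvarieties are the linear subspaces defined over $K$, so $\ZP(Z,0,1)$ and $\ZP(Z,1,0)$ always hold. For $t \in L \setminus K$, the curve $\{(t,tu,tu^2);\ u \in L\}$ is not defined over $K$ and has defect $2$. Its infinitely many points with $u \in K$ have defect $1$ and so are optimal.
\end{rmk}

\section{Zilber-Pink for a transcendental curve in \texorpdfstring{$\mathcal{A}_2$}{A2}}\label{sec:a2}

Here $K = \bar{\mathbb{Q}}$, and special subvarieties of the threefold $\mathcal{A}_2$ are meant in the usual sense; they are defined over $\bar{\mathbb{Q}}$. We use Lemma \ref{lem:excess}, which involves no axioms, and the Andr\'e-Oort conjecture for $\mathcal{A}_2$, proved by Pila and Tsimerman \cite{PT}: a subvariety of $\mathcal{A}_2$ contains only finitely many maximal special subvarieties. The argument is modeled on Pila's treatment of the cube of the modular curve (Theorem 1.4 in \cite{Pila}).

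\begin{proof}[Proof of Theorem \ref{thm:a2}]
Take $E \subsetneq C'$ from Lemma \ref{lem:excess}. By the minimality of $C'$, the set $C \cap E_L$ is finite. Suppose that $x \in C \setminus E_L$ lies on $S_L$, where $S$ is special of dimension at most $1$. Then $\{x\}' \subset S$ and
\[ 1 \leq e(C) \leq e(\{x\}) = \dim \{x\}' \leq \dim S \leq 1. \]
So, if such a point exists, $C'$ is a surface and $S = \{x\}' \subset C'$. This surface is not special, by the hypothesis on $C$. By Andr\'e-Oort, the special subvarieties that it contains lie in one closed set $D \subsetneq C'$. Hence $x$ belongs to the finite set $C \cap D_L$.
\end{proof}

\end{document}
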